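\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Constant elliptic curves and cyclic algebras]{Constant elliptic curves and cyclic algebras: a short proof of a theorem of Mackall and Rekuski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Fb}{\overline{F}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\begin{abstract}
Which central simple algebras are split by a torsor under a given elliptic curve? When the curve is defined over an algebraically closed subfield of a perfect base field, Mackall and Rekuski proved that they are the algebras Brauer equivalent to a cyclic algebra. We give a short proof from textbook facts.

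First, we split a symbol algebra by twisting the curve so that the symbol comes from a field to which Tsen's theorem applies. Second, we obtain a cyclic splitting field from a divisor that is invariant under translation by a torsion point. Neither step uses theta groups, the Weil pairing, or the period-index obstruction map. Third, we prove the form of the theorem concerning closed embeddings, for all Severi--Brauer varieties of dimension at least two.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When is a central simple algebra split by the function field of a curve of genus one? Such a curve always exists if the index is at most $5$, see de Jong and Ho \cite{dJH}, or if the base is a number field, by recent work of Antieau, Auel, and Scavia \cite{AAS}. Reichstein and Scavia \cite{RS} have shown that it need not exist in general.

The question can be refined by prescribing the Jacobian of the curve. For a Jacobian defined over an algebraically closed subfield, Mackall and Rekuski found the following answer.

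\begin{thmx}[{\cite[Theorem B and Theorem 3.11]{MR}}]\label{thm:main}
Let $k$ be an algebraically closed field, $E/k$ an elliptic curve, and $F$ a perfect field containing $k$. For a central simple $F$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is Brauer equivalent to a cyclic algebra;
\item some $E_F$-torsor splits $A$.
\end{enumerate}
If $\deg(A)\geq 3$, they are also equivalent to:
\begin{enumerate}[start=3]
\item some $E_F$-torsor admits a closed immersion into the Severi--Brauer variety $\mathrm{SB}(A)$.
\end{enumerate}
\end{thmx}

The theorem is stated in \cite[Theorem 3.11]{MR} using (2), and in \cite[Theorem B]{MR} using (3). The latter must be read with $\deg(A)\geq 3$, since a point or a conic contains no curve of genus one.

Earlier work on Theorem \ref{thm:main} rests on computing O'Neil's obstruction map $\HH^1(F,E[n])\to\mathrm{Br}(F)$, which is defined by a theta group \cite{ON02}. Formulas for this map in terms of symbols were proved by Clark \cite{Cl}, by Clark and Sharif \cite{CS}, and by Antieau and Auel, whose \cite[Theorem C]{AA} yields (1)$\Rightarrow$(2). The proof in \cite{MR} classifies Severi--Brauer diagrams by Galois cohomology and computes the obstruction on cocycles. It then deals with an error term in even degree, and uses Mumford's maps between theta groups to remove the characteristic from the degree.

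The purpose of this paper is to show that no formula for the obstruction is needed. The equivalence of (1) and (2) comes down to two observations.

For (1)$\Rightarrow$(2), the field $k(E)$ is a Kummer extension $R(\sqrt[n]{f},\sqrt[n]{g})$ of its subfield $R$ of $E[n]$-invariants. Given $a,b\in F^\times$, we twist $E$ so that $f/a$ and $g/b$ become $n$th powers. Over the function field of the twist, the symbol $(a,b)_n$ equals $(f,g)_n$, and this is trivial by Tsen's theorem.

For (2)$\Rightarrow$(1), a torsor splitting $A$ carries a Galois invariant divisor class of some degree $n>0$, and $A$ splits over any field over which a divisor in this class is defined. Let $t$ be one of two generators of $E[n]$. The class contains a divisor $(x)+(x+t)+\cdots+(x+(n-1)t)$, and the Galois group moves this divisor only through the cyclic group $E[n]/\langle t\rangle$. The parity of $n$ and the characteristic play no part here.

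The objects in these arguments are not new. The twist is a classical $n$-covering of $E$, as in \cite{ON02,Cl,AA}, and the divisor is a translate of the one used in \cite[Section 3]{MR} to normalize the obstruction map. The nearest precedent that we know for the second observation is due to Ciperiani and Krashen \cite[Section 4]{CK}, who obtain cyclic algebras from torsors induced from a cyclic subgroup of $E$. Our contribution is the use of Tsen's theorem, and of the field of definition of this divisor, in place of the obstruction map; we have not found either argument in the literature. Our treatment of (3) uses standard ideas, which are credited in Section \ref{sec:embed}.

\subsection*{Outline}
Section \ref{sec:prelim} lists the classical facts that we quote and proves one lemma on line bundles. Section \ref{sec:cyclic} proves that (1) and (2) are equivalent. Section \ref{sec:embed} adds (3). No result of \cite{MR}, or of the other papers mentioned above, is used in the proofs.

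\subsection*{Notation and Conventions}
\begin{itemize}
\item The fields $k\subset F$, the curve $E$, and the algebra $A$ are always as in Theorem \ref{thm:main}. We put $m=\deg(A)$ and $X=\mathrm{SB}(A)$.
\item A bar denotes base change to an algebraic closure $\Fb$ of $F$. For $F\subset K\subset\Fb$ we put $G_K=\mathrm{Gal}(\Fb/K)$.
\item A \emph{torsor} is a principal homogeneous space $C$ for $E_F$. It \emph{splits} $A$ if the field $F(C)$ does.
\item $E[n]$ is the abstract group of $n$-torsion points of $E(\Fb)$, and $\tau_t$ is translation by $t$.
\item For $n$ invertible in $k$, we fix a generator $\zeta_n$ of $\mu_n\subset k^\times$. Over a field containing $k$, the symbol algebra $(a,b)_n$ has generators $i,j$ and relations $i^n=a$, $j^n=b$, $ji=\zeta_n ij$. Up to isomorphism it depends only on $a$ and $b$ modulo $n$th powers, as one sees by rescaling $i$ and $j$.
\end{itemize}

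\section{Torsors and Severi--Brauer varieties}\label{sec:prelim}
In this section we state the results that we take from textbooks. We then attach a line bundle to any torsor that splits $A$.

\subsection{Classical facts}
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:torsion} The group $E(\Fb)$ is divisible. For every $n\geq 1$, the group $E[n]$ is contained in $E(k)$ and can be generated by two elements. It is isomorphic to $(\mathbb{Z}/n\mathbb{Z})^2$ if $n$ is invertible in $k$. See \cite[III.4.2, III.6.4]{Si}.
\item\label{f:torsor} The twist of $E_F$ by a continuous $1$-cocycle of translations is a torsor. For any torsor $C$, there is an isomorphism $\mathrm{Pic}^0(\Cb)\cong E(\Fb)$ sending the class of $(y)-(x)$ to $y-x$. See \cite[X.2.2, X.3.6, X.3.8]{Si}.
\item\label{f:cyclic} The algebra $A$ is Brauer equivalent to a cyclic algebra if and only if it is split by a cyclic field extension $K/F$. If $n=[K:F]$ is invertible in $k$, then $A$ is Brauer equivalent to $(a,b)_n$ for some $a,b\in F^\times$. See \cite[\S2.5, \S4.7]{GS}.
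\item\label{f:tsen} (Tsen) The function field of a curve over $k$ has trivial Brauer group. See \cite[\S6.2]{GS}.
\item\label{f:sb} Morphisms from an $F$-scheme $Y$ to $X$ correspond to rank $m$ subbundles of $A\otimes\cO_Y$ that are right ideals. A field $K\supset F$ splits $A$ if and only if $X(K)\neq\emptyset$. If $\Ab=\mathrm{End}(V)=V\otimes V^\vee$, then $\overline{X}$ is the projective space $\mathbb{P}(V)$ of lines in $V$, with a line $\ell$ corresponding to the ideal $\ell\otimes V^\vee$. See \cite[\S1.C]{KMRT}.
\end{enumerate}

\subsection{The line bundle of a splitting torsor}
Fix an identification $\Ab=\mathrm{End}(V)$, so that $\dim(V)=m$. The following lemma is a concrete form of the well-known link between invariant divisor classes and the Brauer group.

\begin{lemma}\label{lem:bundle}
Let $C$ be a torsor that splits $A$. There is a line bundle $\cL$ on $\Cb$, of degree at least $3$ and with $G_F$-invariant isomorphism class, such that:
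\begin{enumerate}[label=(L\arabic*)]
\item\label{l:module} there is a vector bundle $\cJ$ on $C$ with a right action of $A$, and an $\Ab$-linear isomorphism $\overline{\cJ}\cong\cL^{-1}\otimes V^\vee$;
\item\label{l:split} if $K/F$ is finite and $\cL\cong\cO(D)$ for a divisor $D$ fixed by $G_K$, then $K$ splits $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{f:sb} there is a rational map $\varphi:C\dashrightarrow X$. It is a morphism because $C$ is a smooth curve and $X$ is projective. The tautological ideal $\mathcal{I}\subset A\otimes\cO_X$ satisfies $\overline{\mathcal{I}}=\cO(-1)\otimes V^\vee$. The class of $\cO(1)$ is $G_F$-invariant, being the ample generator of $\mathrm{Pic}(\overline{X})$. Choose a line bundle $\mathcal{M}$ on $C$ of large degree and put
\[\cL=\overline{\varphi}^*\cO(1)\otimes\overline{\mathcal{M}},\qquad \cJ=\varphi^*\mathcal{I}\otimes\mathcal{M}^{-1}.\]
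This gives everything except \ref{l:split}.

In \ref{l:split}, the divisor $D$ descends to $C_K$ since $K$ is perfect. The right $A_K$-module $N=\HH^0(C_K,\cJ_K(D))$ has $N\otimes_K\Fb\cong V^\vee$, so $\dim_K(N)=m$. The map $A_K^{op}\to\mathrm{End}_K(N)$ is injective because $A_K$ is simple, and so it is bijective by dimension.
\end{proof}

\section{Cyclicity}\label{sec:cyclic}
Here we prove the equivalence of (1) and (2) in Theorem \ref{thm:main}. The two implications are independent of each other.

\subsection{Splitting symbols by Tsen's theorem}

\begin{proposition}\label{prop:tsen}
If $A$ is Brauer equivalent to a cyclic algebra, then some torsor splits $A$.
\end{proposition}

\begin{proof}
Let $K/F$ be a cyclic extension splitting $A$. In characteristic $p>0$, let $K'$ be the intermediate field such that $[K:K']$ is the $p$-part of $[K:F]$. The class of $A_{K'}$ is killed by $[K:K']$. But $\mathrm{Br}(K')=\HH^2(G_{K'},\Fb^\times)$ has no $p$-torsion, because the $p$th power map of $\Fb^\times$ is bijective. So $K'$ splits $A$. By \ref{f:cyclic} we may therefore assume, in any characteristic, that $A=(a,b)_n$ with $n$ invertible in $k$.

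The group $E[n]\cong(\mathbb{Z}/n\mathbb{Z})^2$ acts faithfully on $k(E)$ by translations. Let $R$ be the fixed field. By Kummer theory there are $u,v\in k(E)^\times$ such that $f=u^n$ and $g=v^n$ lie in $R$ and
\[E[n]\longrightarrow\mu_n\times\mu_n,\qquad t\longmapsto\left(\frac{\tau_t^*u}{u},\ \frac{\tau_t^*v}{v}\right)\]
is an isomorphism. Choose $\alpha,\beta\in\Fb$ with $\alpha^n=a$ and $\beta^n=b$. For $\sigma\in G_F$, let $\xi(\sigma)\in E[n]$ be the point corresponding to $(\sigma(\alpha)/\alpha,\ \sigma(\beta)/\beta)$. Then $\xi$ is a continuous homomorphism to a trivial $G_F$-module, hence a cocycle. Twisting by $\xi$ gives a torsor $C$, by \ref{f:torsor}. Its function field is the fixed field of $\Fb(E)=\mathrm{Frac}(\Fb\otimes_k k(E))$ under the automorphisms $\sigma\otimes\tau_{\xi(\sigma)}^*$.

These automorphisms fix every element of $R$, and by the choice of $\xi$ they fix $u/\alpha$ and $v/\beta$. Thus $R\subset F(C)$, and both $f/a=(u/\alpha)^n$ and $g/b=(v/\beta)^n$ are $n$th powers in $F(C)$. Hence
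\[(a,b)_n\otimes_F F(C)\ \cong\ (f,g)_n\otimes_R F(C).\]
The right side is split, because $\mathrm{Br}(R)=0$ by \ref{f:tsen}.
\end{proof}

\subsection{Cyclic splitting fields from divisors}

\begin{proposition}\label{prop:divisor}
If some torsor $C$ splits $A$, then $A$ is Brauer equivalent to a cyclic algebra.
\end{proposition}

\begin{proof}
Let $\cL$ be as in Lemma \ref{lem:bundle} and let $n=\deg(\cL)$. By \ref{f:torsion}, the group $G_F$ acts trivially on $E[n]$, and there is a point $t\in E[n]$ such that $E[n]/\langle t\rangle$ is cyclic. For $x\in C(\Fb)$, define a divisor of degree $n$ by
\[D_x=(x)+(x+t)+\cdots+(x+(n-1)t).\]
The points in this sum need not be distinct. Since $nt=0$ we have $D_{x+t}=D_x$. Since $t$ is rational we have $\sigma(D_x)=D_{\sigma(x)}$ for all $\sigma\in G_F$. Under the isomorphism $\mathrm{Pic}^0(\Cb)\cong E(\Fb)$ of \ref{f:torsor},
\begin{equation}\label{eq:class}
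[D_y-D_x]=n(y-x).
\end{equation}
As $E(\Fb)$ is divisible, \eqref{eq:class} shows that the divisors $D_x$ represent every class of degree $n$. Fix $x$ with $\cO(D_x)\cong\cL$.

The class of $\cL$ is $G_F$-invariant, so \eqref{eq:class} gives $\sigma(x)-x\in E[n]$ for all $\sigma\in G_F$. A cocycle with values in a trivial module is a homomorphism. We thus get a continuous homomorphism
\[G_F\longrightarrow E[n]/\langle t\rangle,\qquad \sigma\longmapsto \sigma(x)-x,\]
and its kernel is $G_K$ for a cyclic extension $K/F$. If $\sigma\in G_K$, then $\sigma(x)\in x+\langle t\rangle$, and so $\sigma(D_x)=D_{\sigma(x)}=D_x$. By \ref{l:split}, the field $K$ splits $A$. Now apply \ref{f:cyclic}.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:divisor} never requires $t$ to have exact order $n$. This is why it needs no change when the characteristic divides $n$, even if $E$ is supersingular.
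\end{remark}

\section{Embeddings}\label{sec:embed}
It remains to pass from splitting to embedding. When $m\geq 4$, any torsor that splits $A$ will do. This can fail when $m=3$, see \cite[Remark 2.6]{MR}, so in that case we construct a torsor directly.

\subsection{Dimension at least three}
The next statement is part of \cite[Proposition 2.5]{MR}, where it is proved by successive projections. We apply the dimension count behind generic projection (cf.\ \cite[IV.3]{Ha}) once, in a vector space defined over $F$.

\begin{proposition}\label{prop:embed}
If $m\geq 4$, then every torsor $C$ that splits $A$ admits a closed immersion into $X$.
\end{proposition}

\begin{proof}
Take $\cL$ and $\cJ$ as in Lemma \ref{lem:bundle}. Let $W$ be the $F$-vector space of $A$-linear bundle maps $\cJ\to A\otimes\cO_C$. Since $\mathrm{End}_{\Ab}(V^\vee)=\Fb$, we get from \ref{l:module} that
\[\overline{W}=\mathrm{Hom}_{\Ab}\left(\cL^{-1}\otimes V^\vee,\ \cO_{\Cb}\otimes V\otimes V^\vee\right)=\HH^0(\Cb,\cL)\otimes V.\]
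After a choice of basis for $V$, an element $s\in\overline{W}$ is an $m$-tuple of sections of $\cL$. Call $s$ \emph{good} if, for every effective divisor $Z$ of degree $2$ on $\Cb$, these sections span the two-dimensional space $\HH^0(Z,\cL|_Z)$. A good tuple has no common zero and separates points and tangent vectors, so it defines a closed immersion $\Cb\to\mathbb{P}(V)$ by \cite[II.7.3]{Ha}.

For each $Z$ the restriction $\HH^0(\Cb,\cL)\to\HH^0(Z,\cL|_Z)$ is onto, because $\cL(-Z)$ has positive degree and hence no $\HH^1$. The $2\times m$ matrices of rank at most one have codimension $m-1$, so the tuples failing the condition at $Z$ have codimension $m-1\geq 3$ in $\overline{W}$. As $Z$ ranges over the surface $\mathrm{Sym}^2(\Cb)$, the tuples that are not good lie in a proper closed subset of $\overline{W}$.

The field $F$ is infinite, so $W$ is Zariski dense in $\overline{W}$ and contains a good element $s$. The map $s:\cJ\to A\otimes\cO_C$ is injective on every fiber, so its image is a rank $m$ subbundle and a right ideal. By \ref{f:sb} it defines a morphism $C\to X$. Over $\Fb$ this morphism is the closed immersion given by the tuple $s$. Hence it is a closed immersion.
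\end{proof}

\subsection{Surfaces}
For $m=3$ we use the classical action of $E[3]$ on the plane of a cubic. The idea of twisting this action is taken from O'Neil \cite{ON01,ON02} and Saltman \cite{Sa}. We also need Wedderburn's theorem that every central simple algebra of degree $3$ is cyclic \cite[(19.2)]{KMRT}.

\begin{proposition}\label{prop:cubic}
If $m=3$, then some torsor admits a closed immersion into $X$.
\end{proposition}

\begin{proof}
Embed $E$ in $\mathbb{P}^2_k$ as a Weierstrass cubic. If $A$ is split, take $E_F\subset\mathbb{P}^2_F$. Otherwise the class of $A$ has order $3$. The characteristic is then not $3$, by the first paragraph of the proof of Proposition \ref{prop:tsen}.

Translations by $E[3]$ preserve the hyperplane class, so they extend to the plane and give an inclusion $E[3]\subset\mathrm{PGL}_3(k)$. Lift a basis of $E[3]$ to $T,S\in\mathrm{GL}_3(k)$, scaled so that $T^3=S^3=1$. Then $ST=\omega TS$ for a scalar $\omega$, and taking determinants gives $\omega^3=1$. If $\omega=1$, then $T$ and $S$ commute and so preserve a common line in $\mathbb{P}^2$. The group $E[3]$, of order $9$, would then act freely on the intersection of this line with $E$, a nonempty set of at most three points. Hence $\omega\neq 1$. Exchanging $T$ and $S$ if necessary, we have $\omega=\zeta_3$.

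By Wedderburn's theorem and \ref{f:cyclic}, we have $A\cong(a,b)_3$ for some $a,b\in F^\times$. Choose cube roots $\alpha,\beta\in\Fb$ of $a,b$. Then $i\mapsto\alpha T$, $j\mapsto\beta S$ defines an isomorphism $\Ab\cong M_3(\Fb)$. The entries of $T$ and $S$ lie in $F$, so the corresponding cocycle $G_F\to\mathrm{Aut}(M_3(\Fb))=\mathrm{PGL}_3(\Fb)$ sends $\sigma$ to the automorphism
\[T\longmapsto\frac{\alpha}{\sigma(\alpha)}\,T,\qquad S\longmapsto\frac{\beta}{\sigma(\beta)}\,S.\]
Conjugation by $T^rS^q$ multiplies $T$ by $\omega^q$ and $S$ by $\omega^{-r}$. The cocycle therefore takes values in $E[3]$. Twisting the inclusion $E_F\subset\mathbb{P}^2_F$ by it gives a closed immersion $C\subset X$, and $C$ is a torsor by \ref{f:torsor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:tsen} and \ref{prop:divisor} show that (1) and (2) are equivalent. If $m\geq 3$, then (2) implies (3) by Propositions \ref{prop:embed} and \ref{prop:cubic}. Finally, a morphism $C\to X$ gives a point of $X$ over $F(C)$, so (3) implies (2) by \ref{f:sb}.
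\end{proof}

\end{document}
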